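\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\col{{\rm col}}
\newcommand\exc{{\rm exc}}
\newcommand\maj{{\rm maj}}
\newcommand\fix{{\rm fix}}
\newcommand\Des{{\rm DES}}
\newcommand\Exd{{\rm DEX}}
\newcommand\Exc{{\rm EXC}}
\newcommand\wt{{\rm wt}}
\def\xx{{\mathbf x}}

\keywords{Colored permutations, Permutation statistics, Eulerian polynomials, Quasisymmetric functions, Symmetric functions}

\begin{document}

\title[Colored Eulerian qsym. functions by rotation]{A short proof of the generating function formula for colored Eulerian quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
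\subjclass[2020]{05A15, 05E05}

\begin{abstract}
Hyatt found the generating function of the colored Eulerian quasisymmetric functions, extending a formula of Shareshian and Wachs from the symmetric group to the colored permutation groups. His proof, and a later one by Lin, pass through a colored Gessel--Reutenauer bijection and Lyndon factorization. We prove the full formula directly from the definition. After fixed points are factored out, one unknown series remains. Rotating a word by one letter gives a linear equation for this series, and its solution is Hyatt's formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among the classical statistics of a permutation $\sigma\in S_n$ are the excedance number, the number of fixed points, and the major index,
\[\exc(\sigma):=|\{i:\sigma(i)>i\}|,\qquad \fix(\sigma):=|\{i:\sigma(i)=i\}|,\]
\[\maj(\sigma):=\sum_{i:\,\sigma(i)>\sigma(i+1)}i.\]
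The distribution of $\exc$ is given by the Eulerian polynomials, whose exponential generating function goes back to Euler. Shareshian and Wachs \cite{sw} refined Euler's formula to
\begin{equation}\label{intro1}
\sum_{\substack{n\geq 0 \\ \sigma\in S_n}}q^{\maj(\sigma)}t^{\exc(\sigma)}r^{\fix(\sigma)}\frac{z^n}{[n]_q!}
=\frac{(1-tq)\exp_q(rz)}{\exp_q(tqz)-tq\exp_q(z)},
\end{equation}
where $[n]_q!:=\prod_{i=1}^n(1+q+\dots+q^{i-1})$ and $\exp_q(z):=\sum_{n\geq0}z^n/[n]_q!$. They obtained \eqref{intro1} by specializing an identity for their Eulerian quasisymmetric functions.

Hyatt \cite{hy} extended that identity to the colored permutation group $C_N\wr S_n$. His functions $Q_{n,j,\vec\alpha,\vec\beta}(\xx)$, in variables $\xx=\{x_1,x_2,\dots\}$, are defined in Section 2. Let
\[H(z):=\prod_{v\geq1}\frac1{1-x_vz}\qquad\text{and}\qquad E(z):=\prod_{v\geq1}(1+x_vz)\]
be the generating functions of the complete homogeneous and the elementary symmetric functions. Our purpose is to give a short proof of the following result.

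\begin{thm}[{Hyatt \cite[Theorem 1.1]{hy}}]\label{main}
For $N\geq1$, write $r^{\vec\alpha}=r_0^{\alpha_0}\cdots r_{N-1}^{\alpha_{N-1}}$, $s^{\vec\beta}=s_1^{\beta_1}\cdots s_{N-1}^{\beta_{N-1}}$ and $S:=s_1+\dots+s_{N-1}$. Then
\[\sum_{\substack{n,j\geq 0 \\ \vec\alpha\in\mathbb{N}^N \\ \vec\beta\in\mathbb{N}^{N-1}}}
Q_{n,j,\vec\alpha,\vec\beta}(\xx)z^nt^jr^{\vec\alpha}s^{\vec\beta}
=\frac{(1-t)H(r_0z)\prod_{m=1}^{N-1}E(-s_mz)H(r_ms_mz)}{(1+S)H(tz)-(t+S)H(z)}.\]
\end{thm}

In particular, each $Q_{n,j,\vec\alpha,\vec\beta}$ is symmetric. The case $N=1$ is \cite[Theorem 1.2]{sw}. Colored analogs of \eqref{intro1} follow by principal specialization (see \cite[Section 2]{hy}).

Hyatt's proof, modeled on \cite{sw}, has three steps. A colored version of the Gessel--Reutenauer bijection \cite{gr} leads to multisets of necklaces. Lyndon factorization turns these into words called banners. Finally, a bijection on banners with about twenty cases gives a recurrence. The simplest earlier proof known to us is due to Lin \cite{lin}. It keeps the first two steps and replaces the third by an application of the decrease value theorem of Foata and Han \cite{fh}. That theorem rests in turn on Foata's first fundamental transformation and the MacMahon Master Theorem, for which Lin shows that a decomposition of Kim and Zeng can be substituted.

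The proof given here uses none of these steps and quotes no outside result. We treat excedances as letters of an extra color $N$, and we allow fixed points of that color too. In Section 3 we show that the fixed points of each color contribute one factor of the form $H(\cdot)$. In Section 4 we compare the series $A$, in which color $0$ has no fixed points, with the series $B$, in which color $N$ has none. A rotation shows that
\begin{equation}\label{key}
(1+S)(A-1)=(t+S)(B-1).
\end{equation}
Since $A/B=H(tz)/H(z)$ by Section 3, this determines both series.

Several of the ingredients have appeared before. Removing fixed points while controlling descents goes back to Wachs \cite{wachs}. The insertion in Section 3 adapts the one that Steinhardt \cite{st} uses for increasing blocks, following Eriksen, Freij and W\"astlund \cite{efw}. For the original $N$ colors, the resulting factorization is derived from necklaces in \cite[Section 3]{hy}. Permutations with two kinds of fixed points are Postnikov's decorated permutations \cite{post}. Liao \cite{liao} uses them for a variant of the Eulerian quasisymmetric functions, and Ji \cite{ji} uses them for $q$-derangement numbers.

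That a cyclic shift turns excedances into weak excedances is classical (see \cite{fs}). Its affine form, translation, is used by Zhu \cite{zhu} in work related to the case $N=1$. For $N=2$, Liao and Zhu \cite{lz} split a refinement of $B-1$ according to the color of the value $1$ and relate the two parts, which accounts for the factor $1+S$ of $B-1$. What we have not found in earlier work is the direct proof of \eqref{key} by rotation, or its use to determine the generating function.

\section{Colored permutations and their Eulerian quasisymmetric functions}

Let $[n]:=\{1,\dots,n\}$. A \textit{letter} $a^c$ has an absolute value $|a^c|=a\geq1$ and a color $c\geq0$. Letters are ordered by
\[a^c<b^d\quad\text{if and only if}\quad c>d,\ \text{ or }\ c=d\text{ and }a<b.\]
An element of $C_N\wr S_n$ is a word $\pi=\pi_1\cdots\pi_n$ with colors in $\{0,\dots,N-1\}$ such that $|\pi_1|\cdots|\pi_n|\in S_n$. We write $\epsilon_i$ for the color of the $i^{\text{th}}$ letter, and call $i$ a \textit{fixed point} if $|\pi_i|=i$. Set
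\begin{align*}
\Des(\pi)&:=\{i\in[n-1]:\pi_i>\pi_{i+1}\}, & \fix_m(\pi)&:=|\{i:\pi_i=i^m\}|,\\
\Exc(\pi)&:=\{i:\epsilon_i=0,\ |\pi_i|>i\}, & \col_m(\pi)&:=|\{i:\epsilon_i=m\}|,
\end{align*}
and $\exc(\pi):=|\Exc(\pi)|$.

Let $\widetilde\pi\in C_{N+1}\wr S_n$ be the result of giving color $N$ to the letters in the positions $\Exc(\pi)$, and define
\[\Exd(\pi):=\Des(\widetilde\pi).\]
In \cite{hy} these letters carry a tilde and are declared smaller than all other letters, which gives the same order. For example, if $N=2$ and $\pi=3^0,1^1,5^1,2^0,6^0,4^0$, then $\widetilde\pi=3^2,1^1,5^1,2^0,6^2,4^0$ and $\Exd(\pi)=\{4\}$.

For $T\subseteq[n-1]$, the fundamental quasisymmetric function is
\[F_{T,n}(\xx):=\sum_{\substack{u_1\geq\dots\geq u_n\geq1\\ u_i>u_{i+1}\text{ if }i\in T}}x_{u_1}\cdots x_{u_n},\]
with $F_{\emptyset,0}=1$.

\begin{defn}[{\cite[Definition 2.1]{hy}}]
For $\vec\alpha=(\alpha_0,\dots,\alpha_{N-1})$ and $\vec\beta=(\beta_1,\dots,\beta_{N-1})$, the \textit{fixed point colored Eulerian quasisymmetric function} is
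\[Q_{n,j,\vec\alpha,\vec\beta}(\xx):=\sum_\pi F_{\Exd(\pi),n}(\xx),\]
summed over all $\pi\in C_N\wr S_n$ with $\exc(\pi)=j$, with $\fix_m(\pi)=\alpha_m$ for $0\leq m<N$, and with $\col_m(\pi)=\beta_m$ for $1\leq m<N$.
\end{defn}

All generating functions are formal power series over $\mathbb{Q}(t)$. The denominator in Theorem \ref{main} has constant term $1-t$, so it is invertible.

\section{Colored arrays}

In this section we factor out the fixed points, and so reduce Theorem~\ref{main} to \eqref{key}. A \textit{block} of a weakly decreasing sequence $u=(u_1,\dots,u_n)$ is a maximal interval of positions on which $u$ is constant.

\begin{defn}\label{array}
A \textit{colored array} (or simply array) of length $n\geq0$ is a pair $(u,w)$, where $u_1\geq\dots\geq u_n$ are positive integers and $w\in C_{N+1}\wr S_n$, such that
\begin{enumerate}
\item[1.] $w$ is increasing on each block of $u$,
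\item[2.] if $w_i$ has color $0$, then $|w_i|\leq i$,
\item[3.] if $w_i$ has color $N$, then $|w_i|\geq i$.
\end{enumerate}
Put $s_0:=1$ and $s_N:=t$. The \textit{weight} of an array is $\wt(u,w):=\prod_{i=1}^n s_{\epsilon_i}x_{u_i}z$, where $\epsilon_i$ is the color of $w_i$. Summing over arrays of all lengths, we define
\[G(r_0,\dots,r_N):=\sum_{(u,w)}\wt(u,w)\prod_{m=0}^N r_m^{\fix_m(w)},\]
\[A:=G(0,1,\dots,1),\qquad B:=G(1,\dots,1,0),\qquad D:=G(0,\dots,0).\]
\end{defn}

The map $\pi\mapsto\widetilde\pi$ is a bijection from $C_N\wr S_n$ onto the set of $w$ that obey rules 2 and 3 and have $\fix_N(w)=0$. For $w=\widetilde\pi$, rule 1 says that $u$ indexes a term of $F_{\Exd(\pi),n}$. Therefore
\begin{equation}\label{lhs}
\sum_{n,j,\vec\alpha,\vec\beta}Q_{n,j,\vec\alpha,\vec\beta}(\xx)z^nt^jr^{\vec\alpha}s^{\vec\beta}=G(r_0,\dots,r_{N-1},0).
\end{equation}

\begin{thm}\label{fixed}
\[G(r_0,\dots,r_N)=D\prod_{m=0}^{N}H(r_ms_mz).\]
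\end{thm}

\begin{proof}
Call $(u_i,\epsilon_i)$ the \textit{type} of position $i$, and order types lexicographically. Rule 1 and the monotonicity of $u$ are together equivalent to the following condition.
\begin{itemize}
\item[$(*)$] The types weakly decrease from left to right, and $|w_i|<|w_j|$ whenever $i<j$ have the same type.
\end{itemize}
So the positions of one type form an interval, along which $|w_i|-i$ weakly increases.

Fix a type $\tau=(v,m)$. Call a position $i$ \textit{early} if its type is greater than $\tau$, or if its type is $\tau$ and $|w_i|<i$. By the previous paragraph, the early positions of an array are $1,\dots,p$ for some $p\geq0$, and the fixed points of type $\tau$ come directly after them. We claim that, for each $k\geq1$, deleting these fixed points is a bijection from the arrays with exactly $k$ fixed points of type $\tau$ to the arrays with none.

To delete, erase the entries $p+1,\dots,p+k$ of $u$ and $w$, and subtract $k$ from every absolute value greater than $p+k$. The remaining positions and absolute values are renumbered by the same increasing map, so all comparisons among them are preserved. Hence $(*)$ and rules 2 and 3 still hold, and no other fixed point is created or destroyed.

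Conversely, take an array with $p$ early positions and no fixed point of type $\tau$. Add $k$ to every absolute value greater than $p$. Then, after position $p$, insert $k$ copies of $v$ into $u$ and the letters $(p+1)^m,\dots,(p+k)^m$ into $w$. Comparisons among the old positions and absolute values are again preserved, the new letters obey rules 2 and 3, and the types still weakly decrease. In the new numbering, an old position $i$ of type $\tau$ satisfies $|w_i|<i\leq p$ if it is early, and $|w_i|>i>p+k$ otherwise. So $(*)$ holds and we have an array. Neither operation changes $p$, so they are inverse to each other. This proves the claim.

Applying the claim to one type at a time, we see that the arrays whose fixed points have any prescribed finite multiset of types are in bijection with the arrays without fixed points. Each deleted fixed point of type $(v,m)$ accounts for a factor $r_ms_mx_vz$. Summing over all multisets gives
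\[G(r_0,\dots,r_N)=D\prod_{m=0}^N\prod_{v\geq1}\frac1{1-r_ms_mx_vz}.\qedhere\]
\end{proof}

For example, let $N=2$, $\tau=(5,1)$ and $k=2$, and write $u$ above $w$. The array
\[\begin{bmatrix}5&5&5&5&2&2\\ 3^2&1^1&5^1&2^0&6^2&4^0\end{bmatrix}\]
has $p=2$, and the insertion produces
\[\begin{bmatrix}5&5&5&5&5&5&2&2\\ 5^2&1^1&3^1&4^1&7^1&2^0&8^2&6^0\end{bmatrix}.\]

\begin{cor}\label{reduce}
Equation \eqref{key} implies Theorem \ref{main}.
\end{cor}

\begin{proof}
Let $P:=\prod_{m=1}^{N-1}H(s_mz)$. Theorem \ref{fixed} gives $A=DP\,H(tz)$ and $B=DP\,H(z)$, so \eqref{key} reads
\[DP\,\bigl[(1+S)H(tz)-(t+S)H(z)\bigr]=1-t.\]
Since $1/H(z)=E(-z)$, this means that
\[D=\frac{(1-t)\prod_{m=1}^{N-1}E(-s_mz)}{(1+S)H(tz)-(t+S)H(z)}.\]
By \eqref{lhs} and Theorem \ref{fixed}, the left hand side of Theorem \ref{main} equals $D\,H(r_0z)\prod_{m=1}^{N-1}H(r_ms_mz)$, and the result follows.
\end{proof}

\section{Block words}

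It remains to prove \eqref{key}, which we do one monomial at a time. Both $A$ and $B$ have constant term $1$, coming from the empty array. Fix $n\geq1$ and $u_1\geq\dots\geq u_n\geq1$, and let $A_u$ and $B_u$ be the coefficients of $x_{u_1}\cdots x_{u_n}z^n$ in $A$ and $B$.

\begin{defn}
A \textit{block word} is a sequence $(I_1,\dots,I_n)$ of blocks of $u$ in which each block $I$ occurs exactly $|I|$ times. For an integer $j$ and a block $I$, define
\[f(j,I):=S+\chi(j\leq\max I)+t\,\chi(j>\min I),\]
where $\chi$ of a statement is $1$ if it is true and $0$ if it is false.
\end{defn}

\begin{lemma}\label{product}
With both sums taken over all block words,
\[B_u=\sum_{(I_1,\dots,I_n)}\ \prod_{j=1}^nf(j,I_j)\qquad\text{and}\qquad
A_u=\sum_{(I_1,\dots,I_n)}\ \prod_{j=1}^nf(j+1,I_j).\]
\end{lemma}

\begin{proof}
Choosing a word $w\in C_{N+1}\wr S_n$ that obeys rule 1 is the same as choosing a block word $(I_1,\dots,I_n)$ and arbitrary colors $c_1,\dots,c_n\in\{0,\dots,N\}$. Indeed, we put the letter $j^{c_j}$ into the block $I_j$ and arrange each block in increasing order.

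Let $\delta=0$ in the case of $B$, and $\delta=1$ in the case of $A$. Excluding fixed points of color $N$ makes rule 3 strict, and excluding fixed points of color $0$ makes rule 2 strict. So $w$ is counted exactly when, in every block $I$,
\begin{enumerate}
\item[(i)] all letters $w_i$ of color $0$ satisfy $|w_i|+\delta\leq i$,
\item[(ii)] all letters $w_i$ of color $N$ satisfy $|w_i|+\delta>i$.
\end{enumerate}

The letters of color $0$ in $I$, if there are any, fill a final segment of $I$, along which $|w_i|-i$ weakly increases. Hence (i) holds if and only if it holds for the last of them. That letter is in position $\max I$ and has the largest absolute value among them. In the same way, the letters of color $N$ fill an initial segment of $I$, and (ii) holds if and only if it holds for the first of them. That letter is in position $\min I$ and has the smallest absolute value among them. Thus (i) and (ii) are equivalent to
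\begin{enumerate}
\item[(i$'$)] all letters $j^0$ in $I$ satisfy $j+\delta\leq\max I$,
\item[(ii$'$)] all letters $j^N$ in $I$ satisfy $j+\delta>\min I$.
\end{enumerate}
Once the block word is fixed, these conditions restrict each $c_j$ separately. The sum of $s_{c_j}$ over the permitted values of $c_j$ is $f(j+\delta,I_j)$, which gives both formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every block $I$ we have $f(1,I)=1+S$ and $f(n+1,I)=t+S$. So Lemma \ref{product} becomes
\begin{align*}
B_u&=(1+S)\sum_{(I_1,\dots,I_n)}\ \prod_{j=2}^nf(j,I_j),\\
A_u&=(t+S)\sum_{(I_1,\dots,I_n)}\ \prod_{j=2}^nf(j,I_{j-1}).
\end{align*}
The two sums are equal, because the rotation
\[(I_1,\dots,I_n)\mapsto(I_n,I_1,\dots,I_{n-1})\]
permutes the block words. Hence $(1+S)A_u=(t+S)B_u$ for every $u$. This is \eqref{key}, and Corollary \ref{reduce} completes the proof.
\end{proof}

For example, $u=(2,2,1)$ has blocks $J=\{1,2\}$ and $K=\{3\}$. The block words $JJK$, $JKJ$ and $KJJ$ contribute
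\[(1+t+S)(1+S),\qquad (1+S)(t+S),\qquad (1+t+S)(t+S)\]
to the sum for $B_u$. The block words $JKJ$, $KJJ$ and $JJK$ contribute the same three terms, in that order, to the sum for $A_u$.

\begin{remark}
When $N=1$, block words are not needed. In a nonempty array counted by $B$, the value $1$ has color $0$. Replace every letter by its predecessor in
\[1^1<\dots<n^1<1^0<\dots<n^0.\]
This preserves descents, adds one letter of color $1$, and gives an array counted by $A$. It is reversible, since the value $n$ has color $1$ in every such array. So $A-1=t(B-1)$, and with Section 3 this proves the formula of Shareshian and Wachs.
\end{remark}

\section{Future work}

Rotation does not preserve cycle type. Our argument therefore does not recover the necklace description of the cycle type refinements in \cite{hy,sw}; it shows that Theorem \ref{main} does not depend on that description. In another direction, Liao and Zhu \cite{lz} refine the case $N=2$ by the length of an affine permutation. It would be interesting to know whether Theorem \ref{fixed} and Lemma \ref{product} have analogs that keep track of such a length for every $N$.

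\end{document}
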